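# Saturated itinerant ferromagnetism in weakly repulsive 1D two-component Fermi gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a one-dimensional two-component Fermi gas with a contact repulsion between the components and a zero-range odd-wave attraction within one of them. We prove that near the odd-wave resonance the exact ground state is made of fully polarized domains, whose mean number stays bounded in the thermodynamic limit. The repulsion does not have to be strong. We obtain its critical value, with the sharp leading coefficient, and show that it vanishes at resonance as the inverse square root of the odd-wave scattering length. In the ferromagnetic phase the ground-state energy density is found exactly.

---

Whether repulsion can polarize a gas of mobile fermions is one of the oldest questions of many-body theory [1]. A polarized state avoids the repulsion but pays in kinetic energy, so the competition is usually decided at strong coupling. There, a comparison of a few trial states cannot establish what the ground state is. In three-dimensional atomic gases the question is further complicated by rapid formation of molecules [2].

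In one dimension, the Lieb-Mattis theorem excludes ferromagnetism for spin-independent potentials [3], but it does not apply to odd-wave contact interactions. If the odd-wave attraction is the same in all three triplet channels, the gas becomes ferromagnetic when the even- and odd-wave scattering lengths cross [4]. A Feshbach resonance, however, normally acts in a single channel. Jiang, Kurlov, Guan, Schreck, and Shlyapnikov [5] studied this case at infinite intercomponent repulsion. They compared three uniform spin states to second order in the attraction and found the ferromagnetic one to be the lowest.

Later work relaxed the assumption of infinite repulsion. Effective spin chains give ferromagnetic domains for very strong repulsion and weak attraction [6]. A bosonization and renormalization-group analysis predicts a first-order transition to a locally magnetized phase at moderate repulsion [7]. Partial and complete spin separation have been found numerically on a lattice [8]. The related Bose-Fermi mixture has been studied in mean-field theory [9] and through coupled single-particle equations [10]. Rigorous results on spinful 1D gases give the first correction to the energy at low density [11].

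Here we prove that near the odd-wave resonance the ground state is a saturated ferromagnet, and we locate the threshold. The proof compares all many-body states, is uniform in the particle number, and applies at arbitrarily weak repulsion. The leading value of the threshold agrees with the mean-field boundary of Ref. [9]. The new result is that, above it, quantum fluctuations leave exactly zero density of minority atoms in either domain.

We take $N_\uparrow+N_\downarrow=N$ atoms of mass $m_0$ in a hard-wall box of length $L$ and put $\hbar=2m_0=1$. Opposite spins interact through $g_{1D}\delta(x)=2g\,\delta(x)$. The relative wavefunction of two $\uparrow$ atoms behaves at short distances as $\mathrm{sign}(x)(|x|-l_p)$, with $l_p<0$. The $\downarrow$ atoms do not interact with each other. This is the model of Ref. [5] with arbitrary $g$ and zero effective range.

Let $Y_a$ and $X_i$ be the coordinates of the $\uparrow$ and $\downarrow$ atoms. Multiplying the wavefunction by $\prod_{a<b}\mathrm{sign}(Y_a-Y_b)$ turns the $\uparrow$ atoms into bosons [12] and gives

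$$
H=-\sum_a\partial_{Y_a}^2+2c\sum_{a<b}\delta(Y_a-Y_b)-\sum_i\partial_{X_i}^2+2g\sum_{a,i}\delta(Y_a-X_i),\qquad c=\frac{2}{|l_p|}. \tag{1}
$$

This Hamiltonian is integrable for $g=c$ [13]. We will be far from that line, at $g\gg c$.

Consider the two fully polarized gases at a common pressure $P$. The $\downarrow$ gas is ideal:

$$
P=\frac{2k_F^3}{3\pi},\qquad \rho_\downarrow=\frac{k_F}{\pi},\qquad \mu_\downarrow=k_F^2 . \tag{2}
$$

The $\uparrow$ gas has the Lieb-Liniger energy density $e(\rho)$ [14] and the chemical potential

$$
\mu_\uparrow=\min_\rho\frac{e(\rho)+P}{\rho}, \tag{3}
$$

with the minimum attained at its density $\rho_\uparrow$. We define

$$
\eta=k_F|l_p|,\qquad g_*=k_F\sqrt{\frac{4\pi}{3\eta}} . \tag{4}
$$

Finally, let $W$ count the domain walls, that is, the pairs of neighboring atoms with opposite spins.

Our main result is the following. *For every $A>1$ there is an $\eta_0(A)$ such that, for $\eta\ge\eta_0(A)$ and $Ag_*\le g\le\infty$,*

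$$
H\ \ge\ \mu_\uparrow N_\uparrow+\mu_\downarrow N_\downarrow-PL+\sigma W-C \tag{5}
$$

*as an operator inequality. The constants $\sigma>0$ and $C$ do not depend on $N_\uparrow$, $N_\downarrow$, or $L$.* The proof is given in the Supplemental Material.

To apply Eq. (5) at given densities $n_s=N_s/L>0$, fix $P$ by the lever rule

$$
\frac{n_\uparrow}{\rho_\uparrow}+\frac{n_\downarrow}{\rho_\downarrow}=1 . \tag{6}
$$

Now place the two components in adjacent hard-wall boxes of lengths $N_\uparrow/\rho_\uparrow$ and $N_\downarrow/\rho_\downarrow$. At fixed density, the hard-wall energy of either gas differs from its bulk value by $O(1)$ [15]. This trial state therefore has the energy $\mu_\uparrow N_\uparrow+\mu_\downarrow N_\downarrow-PL+O(1)$. Comparing with Eq. (5), we find for the ground state

$$
\lim_{L\to\infty}\frac{E_0}{L}=\mathcal E_{sep}\equiv\mu_\uparrow n_\uparrow+\mu_\downarrow n_\downarrow-P,\qquad \langle W\rangle=O(1). \tag{7}
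$$

Equation (7) holds at finite $\eta$ and $g$, with no expansion in either.

The bound on $W$ implies saturated long-range order. Let $s_i=\pm1$ be the spin of the $i$-th atom from the left. A wall separates at most $d$ pairs $(i,i+d)$, so

$$
\frac1{N-d}\sum_{i=1}^{N-d}\langle s_is_{i+d}\rangle\ \ge\ 1-\frac{2d\,\langle W\rangle}{N-d}. \tag{8}
$$

The right-hand side tends to 1 for any $d=o(N)$. The ferromagnet is thus of the easy-axis type. The uniform state considered in Ref. [5], with all atoms in the same equal superposition of $\uparrow$ and $\downarrow$, has $\langle W\rangle\simeq N/2$. In the present regime it lies above the ground state by an extensive amount.

The threshold $g_*$ is sharp. Keep $n_\uparrow$ and $n_\downarrow$ fixed, put $g=Ag_*$ with any fixed $A>0$, and let $|l_p|\to\infty$ after $L\to\infty$. Then $k_F\to\pi n_\downarrow$, and the ground-state energy density obeys (see Supplemental Material)

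$$
\mathcal E=\frac{\pi^2n_\downarrow^3}{3}+2g_*n_\uparrow n_\downarrow\big[\min(A,1)+o(1)\big]. \tag{9}
$$

For $A<1$ this is strictly below $\mathcal E_{sep}$. The transition is visible in the overlap

$$
\mathcal O=\frac{1}{n_\uparrow n_\downarrow L}\int\langle\hat n_\uparrow(x)\hat n_\downarrow(x)\rangle\,dx .
$$

For $A<1$ it tends to 1, the value in an uncorrelated mixture. For $A>1$ and sufficiently large $\eta$ it vanishes as $L\to\infty$. In ordinary units, for equal populations with total density $n$, the critical repulsion is

$$
\frac{m_0\,g_{1D}^{\,c}}{\hbar^2n}\simeq\pi\sqrt{\frac{2}{3n|l_p|}},\qquad n|l_p|\to\infty . \tag{10}
$$

The origin of this value is simple. Near resonance the $\uparrow$ gas is dense, and its chemical potential is small. With $\bar\rho=\sqrt{P/c}$, one has $\mu_\uparrow\simeq\bar\mu\equiv2\sqrt{cP}$, and $2g_*\rho_\downarrow=\bar\mu$. Thus, at $g=g_*$, it costs the same energy to put an $\uparrow$ atom into the $\downarrow$ sea as to add it to its own domain. For local densities $u\rho_\downarrow$ and $v\bar\rho$, the mean-field grand potential per unit length, measured from $-P$, is

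$$
P\Big[(1-u-v)^2+\tfrac12u(1-u)^2+2(A-1)uv\Big]. \tag{11}
$$

For $A>1$ it vanishes only in the two pure phases.

Equation (11) is not enough to prove Eq. (7). Any error proportional to $L$, however small its coefficient, would allow a finite density of walls. We therefore need a lower bound that has no extensive error in either pure phase. We obtain it by using the atoms of each component to mark where the other component is cut into pieces. The $\uparrow$ gas is cut near $\downarrow$ atoms, and the $\downarrow$ gas is cut at a randomly shifted subset of the $\uparrow$ atoms. A pure domain is then never cut in its bulk. The cost of a cut in the $\uparrow$ gas is controlled by a Bethe Ansatz inequality that is uniform in the particle number.

The result has two limitations. First, $\eta_0(A)$ is large and we have not optimized it, so the proof says nothing about $\eta\lesssim1$. Second, the odd-wave effective range $\xi_p$ is set to zero. The $^{40}$K parameters of Ref. [5], $\eta<0.8$ and $k_F\xi_p$ between 1 and 5, are therefore not covered. Inelastic losses are not included either.

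In conclusion, an odd-wave resonance in one spin component makes the exact ground state of the 1D Fermi gas a saturated ferromagnet. Neither strong repulsion nor a finite effective range is required. Through Eq. (1), the same statements establish complete demixing of the weakly interacting equal-mass Bose-Fermi mixture.

---

## Supplemental Material

We first derive two lower bounds for the $\uparrow$ atoms in an interval. We then reduce the Hamiltonian to a sum of classical block energies and show that these are positive, which proves Eq. (5). Finally, we derive Eq. (9) and the behavior of the overlap. Neumann localization and the sharing of kinetic energy among scatterers are standard tools [16]. Averaging over the position of the cuts is in the spirit of Ref. [17].

*Conventions.* We use the following properties of the Lieb-Liniger solution [14]. One has $e(\rho)\le c\rho^2$, and the Fermi rapidity $q(\rho)$ increases with $\rho$. For $c/\rho\to0$,

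$$
e(\rho)\simeq c\rho^2,\qquad q(\rho)\simeq2\sqrt{c\rho}.
$$

Equation (3) then gives $\mu_\uparrow\le\bar\mu$, and $\mu_\uparrow/\bar\mu\to1$ as $\eta\to\infty$.

Since $H$ increases with $g$, it suffices to prove Eq. (5) for $g=Ag_*$, with $A=1+\epsilon$ and $0<\epsilon\le1$. In that proof we choose the unit of length so that $\rho_\downarrow=1$. Then

$$
\mu_\downarrow=\pi^2=\tfrac32P,\qquad 2g=A\bar\mu,\qquad c=\frac{\bar\mu^2}{4P},\qquad \bar\rho=\frac{2P}{\bar\mu}. \tag{S.1}
$$

The limit $\eta\to\infty$ is $\bar\mu\to0$. The symbol $o(1)$ refers to this limit, with $\epsilon$ and the constants $Z$ and $K$ introduced below held fixed. All such errors are uniform in the numbers and positions of the atoms.

"Cutting" at a point means splitting the energy integral according to the numbers of atoms on its two sides. Each side is then bounded below with a free (Neumann) boundary condition.

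*Bosons in a short interval.* Consider $m\ge1$ bosons in an interval of length $R$ with free ends. Let the interval contain fixed $\delta$-barriers of total strength $2g\kappa$, with $\kappa\ge1/2$. Barriers at the ends are allowed.

For any function $f$ and any point $x_0$ of the interval, $|f(x)|\le|f(x_0)|+\sqrt R\,\|f'\|$. By the Cauchy-Schwarz inequality, for $a,b>0$,

$$
\frac ba\|f'\|^2+b|f(x_0)|^2\ \ge\ \frac{b}{R(1+aR)}\|f\|^2 . \tag{S.2}
$$

Assign half of each pair interaction to each partner. A given boson then sees point scatterers of total strength $a=c(m-1)+2g\kappa$. Apply Eq. (S.2) to each scatterer, with $b$ equal to its strength. The weights $b/a$ add up to one, so the energy satisfies

$$
E\ \ge\ m\,\frac{a/R}{1+aR}. \tag{S.3}
$$

Introduce

$$
u=\frac{\kappa}{R},\qquad v=\frac{m}{\bar\rho R},\qquad z=Au+\frac v2,
$$

so that $\bar\mu m=2PRv$. Since $c/g\to0$, we have $a/R=\bar\mu z\,[1-o(1)]$. The right-hand side of Eq. (S.3) increases with $a$. Hence, for any fixed $Z$, and uniformly for $R$ below any fixed bound,

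$$
E\ \ge\ \bar\mu m\,\big[\min(z,Z)-o(1)\big]. \tag{S.4}
$$

*Bosons in a long interval.* Let $E_N(m,\ell)$ be the ground-state energy of $m\ge1$ bosons in an interval of length $\ell$ with free ends and no barriers. We show that, for all $m$, $\ell$, and $c>0$,

$$
E_N(m,\ell)\ \ge\ \ell\,e(\rho)-\frac{\pi q(\rho)}{4\ell},\qquad \rho=\frac{m-1/2}{\ell}. \tag{S.5}
$$

The error is of the size of a Casimir energy. At fixed density it does not grow with $m$, in contrast to bounds obtained by a direct comparison of boundary conditions [18].

Add barriers of strength $h>0$ at both ends. The ground-state energy is then $\sum_jk_j^2$, where $0<k_1<\dots<k_m$ solve the Bethe equations [15,19]

$$
2\ell k_j+4\arctan\frac{k_j}{h}+\sum_{i\ne j}\big[\varphi(k_j-k_i)+\varphi(k_j+k_i)\big]=2\pi j, \tag{S.6}
$$

with $\varphi(k)=2\arctan(k/c)$. The quantum numbers are those of the limit $c,h\to\infty$, because the ground state is nondegenerate for all couplings. We prove the bound for every $h$ and then let $h\to0$.

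The function $\varphi$ is odd and increasing, and it is concave for $k\ge0$. For $j\ge2$, the term $i=1$ in Eq. (S.6) is therefore at most $2\varphi(k_j)\le\varphi(k_j)+\varphi(2k_j)$. Also, $4\arctan(k_j/h)\le2\pi$. Thus

$$
2\ell k_j+\sum_{k'\in\{0,\pm k_2,\dots,\pm k_m\}}\varphi(k_j-k')\ \ge\ 2\pi(j-1). \tag{S.7}
$$

Put $T=m-1/2$. Let $k(t)$ be the odd step function on $[-T,T]$ that equals $0$ for $|t|<1/2$ and equals $k_j$ for $|t-(j-1)|<1/2$, $j\ge2$. The energy is at least $\int_0^Tk^2dt$.

For an odd nondecreasing function $f$, define

$$
\begin{aligned}
S_f(t)&=\int_t^T\!ds\,\Big[2\ell f(s)+\int_{-T}^T\!ds'\,\varphi\big(f(s)-f(s')\big)\Big]\\
&=2\ell\int_t^T\!f(s)\,ds+\int_t^T\!ds\int_{-T}^t\!ds'\,\varphi\big(f(s)-f(s')\big).
\end{aligned} \tag{S.8}
$$

The second form follows because $\varphi$ is odd. Let $[s]$ be the integer nearest to $s$. For $0\le t\le T$, Eq. (S.7) gives

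$$
S_k(t)\ \ge\ G(t)\equiv2\pi\int_t^T[s]\,ds\ \ge\ \pi(T^2-t^2)-\frac\pi4 . \tag{S.9}
$$

The function $G$ is concave, and $G(T)=0$.

Next, let $\varrho(k)$ be the Lieb-Liniger root density at particle density $\rho=T/\ell$. Define $\lambda(t)$ by $t=2\ell\int_0^{\lambda(t)}\varrho(k)\,dk$. Integrating the Lieb-Liniger equation

$$
2\pi\varrho(k)=1+\int_{-q}^q\varphi'(k-k')\varrho(k')\,dk'
$$

gives

$$
S_\lambda(t)=\pi(T^2-t^2),\qquad \int_0^T\lambda^2dt=\ell e(\rho),\qquad \lambda(T)=q. \tag{S.10}
$$

If $2\ell\int_0^T\lambda\,dt\le\pi/4$, then $\ell e(\rho)\le\pi q/8\ell$ and Eq. (S.5) is trivial. Otherwise, obtain $f$ by clipping $\lambda$ at the levels $\pm\lambda(t_0)$, with $t_0$ chosen so that

$$
2\ell\int_0^T(\lambda-f)\,dt=\frac\pi4 . \tag{S.11}
$$

Clipping does not increase any of the differences in the second line of Eq. (S.8). Hence $S_f\le S_\lambda-\pi/4\le G$ on $[0,t_0]$. On $[t_0,T]$ the function $S_f$ is linear and vanishes at $T$, so concavity of $G$ gives $S_f\le G$ there too. We conclude that $S_f\le S_k$ on $[0,T]$.

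We claim that the even function $D(t)=\int_t^T(f-k)\,ds$ is nowhere positive. Suppose that it has a positive maximum at $t_*\in[0,T)$. Then, for $s'<t_*<s$,

$$
\int_{t_*}^s(k-f)\le0,\qquad \int_{s'}^{t_*}(f-k)\le0 . \tag{S.12}
$$

Concavity of $\varphi$ gives

$$
\varphi\big(k(s)-k(s')\big)-\varphi\big(f(s)-f(s')\big)\le\varphi'\big(f(s)-f(s')\big)\big[(k-f)(s)+(f-k)(s')\big].
$$

The weight $\varphi'$ is positive, and it does not increase as $s$ or $s'$ moves away from $t_*$. Integrate over $s>t_*>s'$. Integrating the first term by parts in $s$ and the second in $s'$, we see from Eq. (S.12) that both are nonpositive.

The double integral in Eq. (S.8) at $t_*$ is thus no larger for $k$ than for $f$. Together with $D(t_*)>0$, this gives $S_k(t_*)<S_f(t_*)$, a contradiction.

Since $D\le0$ and $f$ is nondecreasing with $f(0)=0$,

$$
\int_0^T(k^2-f^2)\,dt\ \ge\ 2\int_0^Tf\,(k-f)\,dt=-2\int_0^TD\,df\ \ge\ 0 .
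$$

Equation (S.11) gives $\int_0^T(\lambda^2-f^2)\,dt\le\pi q/4\ell$. This proves Eq. (S.5).

The consequence that we need is

$$
E_N(m,\ell)-\mu_\uparrow m+P\ell\ \ge\ -o(1)\qquad\text{for all } m\ge0,\ \ell\ge1 . \tag{S.13}
$$

The case $m=0$ is trivial. For $m\ge1$, Eq. (S.5) bounds the left-hand side below by

$$
\ell\big[e(\rho)-\mu_\uparrow\rho+P\big]-\frac{\mu_\uparrow}{2}-\frac{\pi q(\rho)}{4\ell}.
$$

The bracket is nonnegative by Eq. (3). For $\rho\le8\bar\rho$ the remaining terms are $O(\sqrt{\bar\mu})$. For $\rho>8\bar\rho$ and small $\bar\mu$, the bracket exceeds $c\rho^2/4=P(\rho/\bar\rho)^2/4$. This dominates $q(\rho)=O\big(\sqrt{\bar\mu\rho/\bar\rho}\big)$, and Eq. (S.13) follows.

For $\ell<1$, rescaling gives $E_N(m,\ell)\ge E_N(m,1)$. The left-hand side of Eq. (S.13) is then at least $-P-o(1)$.

*Reduction to blocks.* If $N_\downarrow=0$, the bounds just obtained already give Eq. (5). Otherwise, order the $\downarrow$ atoms as $X_0<X_1<\dots$ and fix an integer $K\ge7$. Block $j$ is the interval $(X_{(j-1)K},X_{jK})$, for $1\le j\le\lfloor(N_\downarrow-1)/K\rfloor$. It has length $R_j$ and contains $m_j$ bosons. Both quantities are multiplication operators.

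Write $H=H_\uparrow+T_\downarrow$, where $T_\downarrow$ is the kinetic energy of the $\downarrow$ atoms and $H_\uparrow$ contains all other terms.

We bound $H_\uparrow$ at fixed $\downarrow$ positions. Cut the bosons at the ends of the blocks, and divide each end barrier equally between its two sides. In the two intervals outside the blocks, drop the barriers and use Eq. (S.13) or its version for $\ell<1$. This gives

$$
H_\uparrow-\mu_\uparrow N_\uparrow\ \ge\ \sum_j\big(E_j-\mu_\uparrow m_j\big)-P\Big(L-\sum_jR_j\Big)-C_1 . \tag{S.14}
$$

Here $E_j$ is the lowest energy of $m_j$ bosons in block $j$, whose barriers have total strength $2gK$. The constant $C_1$ is independent of $N$ and $L$.

We bound $T_\downarrow$ at fixed $\uparrow$ positions. Let $M=\lfloor\epsilon\bar\rho K\rfloor$. Mark every $M$-th boson from the left, starting with one of the first $M$, and cut the fermions at the marks. Call a block marked if it contains a mark.

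In each sector produced by these cuts, the numbers of fermions between consecutive marks are fixed. The set of marked blocks is therefore fixed as well. Drop the kinetic energy of the fermions that bound marked blocks, of those that bound the whole sequence of blocks, and of those outside it. Hold these atoms fixed. By antisymmetry, they act as hard walls for the remaining fermions. There are now two kinds of intervals.

A maximal run of $J$ unmarked blocks, of total length $\ell$, contains $JK-1$ mobile fermions and no cuts. Their kinetic energy is at least

$$
\frac{\pi^2(JK-1)^3}{3\ell^2}\ \ge\ \mu_\downarrow(JK-1)-P\ell .
$$

A marked block contains $K-1$ mobile fermions and at most $1+m_j/M$ cuts. Each cut enlarges the one-particle form domain by one dimension. By the min-max principle, it shifts the lower bound on the levels by at most one index. The kinetic energy is thus at least

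$$
\tau_j=\frac{\pi^2}{3R_j^2}\Big(K-2-\frac{m_j}{M}\Big)_+^3 . \tag{S.15}
$$

The number of unmarked runs exceeds the number of marked blocks by at most one. Assign $K$ fermions to each block, which leaves at most $K$ unassigned. We obtain

$$
T_\downarrow-\mu_\downarrow N_\downarrow\ \ge\ -\sum_{\rm unmarked}PR_j+\sum_{\rm marked}\big[\tau_j-\mu_\downarrow(K+1)\big]-\mu_\downarrow(K+1). \tag{S.16}
$$

Now average Eq. (S.16) over the $M$ choices of the first mark. The bosons in a block have consecutive labels, so block $j$ is marked with probability

$$
p_j=\min(1,m_j/M).
$$

Adding Eq. (S.14), we arrive at

$$
H-\mu_\uparrow N_\uparrow-\mu_\downarrow N_\downarrow+PL\ \ge\ \sum_j\Phi_j-C_2, \tag{S.17}
$$

where $C_2=C_1+\mu_\downarrow(K+1)$ and

$$
\Phi_j=E_j-\mu_\uparrow m_j+p_j\big[PR_j+\tau_j-\mu_\downarrow(K+1)\big]. \tag{S.18}
$$

A block without bosons has $\Phi_j=0$ exactly.

*Positivity of the block energy.* Consider a block with $m\ge1$ and omit the index $j$. Put $u=K/R$, $v=m/\bar\rho R$, and $z=Au+v/2$. For small $\bar\mu$ we have $\epsilon\bar\rho K/2\le M\le\epsilon\bar\rho K$, so

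$$
\frac{v}{\epsilon u}\le\frac mM\le\frac{2v}{\epsilon u},\qquad \epsilon PK\le\bar\mu M\le2\epsilon PK . \tag{S.19}
$$

Also, $\mu_\downarrow(K+1)\le3PK$. Set $Z=2+3/\epsilon$. There are four cases.

(a) $R\le16K$ and $z\ge Z$. Drop $PR+\tau\ge0$ in Eq. (S.18) and use $p\le m/M$. Equations (S.4) and (S.19) give

$$
\Phi\ \ge\ \bar\mu m\Big[Z-1-\frac3\epsilon-o(1)\Big]\ \ge\ \frac{\bar\mu}{2}.
$$

(b) $R\le16K$ and $z<Z$. Here $1/16\le u\le Z$ and $v\le2Z$. Hence $m/M\le64Z/\epsilon$, and therefore $m/M\le(64Z/\epsilon)\,p$. Equation (S.4) gives

$$
E-\mu_\uparrow m\ \ge\ PR\big[v^2-2v(1-Au)\big]-o(1)\,p .
$$

From Eq. (S.15), $\tau\ge\pi^2K^3/3R^2-\pi^2u^2(2+m/M)$. Moreover,

$$
PR+\frac{\pi^2K^3}{3R^2}-\mu_\downarrow K=PR\,(1-u)^2\Big(1+\frac u2\Big)\ \ge\ PR\,(1-u)^2 .
$$

It follows that

$$
\Phi\ \ge\ PR\big[v^2-2v(1-u)+p(1-u)^2+2\epsilon uv\big]-p\,\big[C_\epsilon+o(1)\big]. \tag{S.20}
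$$

The constant $C_\epsilon=\pi^2[1+Z^2(2+64Z/\epsilon)]$ does not depend on $K$.

Completing the square in $1-u$ gives

$$
v^2-2v(1-u)+p(1-u)^2\ \ge\ -v^2\Big(\frac1p-1\Big)\ \ge\ -\epsilon uv .
$$

The last step is immediate for $p=1$, and it follows from Eq. (S.19) for $p=m/M$. The first bracket in Eq. (S.20) is therefore at least $\epsilon uv\ge\epsilon^2u^2p/2$. With $R=K/u$ and $u\ge1/16$, we obtain

$$
\Phi\ \ge\ p\Big[\frac{P\epsilon^2K}{32}-C_\epsilon-o(1)\Big].
$$

We now fix $K\ge7$ so large that $P\epsilon^2K/32\ge C_\epsilon+2$. For small $\bar\mu$, this gives $\Phi\ge p\ge1/M$.

(c) $R>16K$ and $m\le M$. Using only $E\ge0$ and $\tau\ge0$, we find

$$
\Phi\ \ge\ \frac mM\big[PR-3PK-\bar\mu M\big]\ \ge\ \frac{11PK}{M}.
$$

(d) $R>16K$ and $m>M$. Now $p=1$, and

$$
\Phi\ \ge\ E-\mu_\uparrow m+PR-\mu_\downarrow(K+1).
$$

Divide the block into equal cells of length $w$, with $8K\le w\le16K$. Cut the bosons at the boundaries of every cell that contains a barrier. This produces at most $K+1$ cells with barriers and at most $K$ barrier-free stretches. By Eq. (S.13), each stretch contributes at least $-o(1)$ to $E-\mu_\uparrow m+PR$.

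Consider a cell with barrier strength $2g\kappa$, and let $u$, $v$, $z$ now refer to this cell. Then $u=\kappa/w\le1/8$. Apply Eq. (S.4) with 2 in place of $Z$. If $z\ge2$, the cell contributes at least $Pw$. If $z<2$, then $v\le4$, and it contributes at least

$$
Pw\big[1+v^2-2v(1-Au)\big]-o(1).
$$

In both cases the contribution is at least

$$
Pw\big[1-(1-Au)^2\big]-o(1)=P\kappa A(2-Au)-o(1)\ \ge\ \tfrac74P\kappa-o(1),
$$

where we used $1\le A\le2$. The values of $\kappa$ add up to $K$, so

$$
\Phi\ \ge\ \tfrac74PK-\tfrac32P(K+1)-o(1)=\tfrac14P(K-6)-o(1)\ \ge\ 1 .
$$

The constants have been chosen in the order $\epsilon$, $Z$, $K$. Taking $\bar\mu$ small enough for all the estimates above defines $\eta_0(A)$. Every block that contains a boson then has

$$
\Phi\ \ge\ \sigma_0\equiv\min\big(\bar\mu/2,\ 1/M\big)>0 .
$$

Such a block contains at most $2K$ walls. A block without bosons contains none, and at most $2K$ walls lie outside the blocks. Hence $\sum_j\Phi_j\ge\sigma_0(W/2K-1)$. Inserting this into Eq. (S.17) proves Eq. (5), with $\sigma=\sigma_0/2K$ and $C=C_2+\sigma_0$.

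*Energy and overlap on the two sides of the threshold.* Return to the units of the main text. Fix $n_\uparrow,n_\downarrow>0$, determine $P$ from Eq. (6), and let $c\to0$.

Equation (6) gives $\rho_\downarrow>n_\downarrow$, so $P$ stays bounded away from zero. Equation (3) gives $\rho_\uparrow\ge P/\mu_\uparrow\ge\bar\rho/2$. Therefore

$$
u\equiv\frac{n_\downarrow}{\rho_\downarrow}=1-\frac{n_\uparrow}{\rho_\uparrow}=1-O(\sqrt c).
$$

In particular, $k_F\to\pi n_\downarrow$ and $\eta\to\infty$. With $\mathcal E_0=\pi^2n_\downarrow^3/3$, we obtain

$$
\mathcal E_{sep}-\mathcal E_0=\mu_\uparrow n_\uparrow-P(1-u)^2\Big(1+\frac u2\Big)=2g_*n_\uparrow n_\downarrow\,[1+o(1)], \tag{S.21}
$$

because $g_*$ is of order $\sqrt c$.

Let $\mathcal E(g)$ be the ground-state energy density. Two trial states give upper bounds: the separated state, and the product of a uniform condensate and a Fermi sea. Thus

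$$
\mathcal E(g)\ \le\ \min\big\{\mathcal E_{sep},\ \mathcal E_0+cn_\uparrow^2+2gn_\uparrow n_\downarrow\big\}. \tag{S.22}
$$

For the lower bound, note that $\mathcal E(g)$ is increasing and concave, with $\mathcal E(0)\ge\mathcal E_0$. For any $A_1>1$ and sufficiently small $c$, Eq. (7) gives $\mathcal E(A_1g_*)=\mathcal E_{sep}$. Hence

$$
\mathcal E(Ag_*)\ \ge\ \mathcal E_0+\min(A/A_1,1)\,(\mathcal E_{sep}-\mathcal E_0). \tag{S.23}
$$

Combining Eqs. (S.21)–(S.23), and letting $A_1\to1$ after $c\to0$, proves Eq. (9).

Finally, use the ground state at coupling $g$ as a trial state at coupling $g'$:

$$
E_0(g')\ \le\ E_0(g)+2(g'-g)\,n_\uparrow n_\downarrow L\,\mathcal O . \tag{S.24}
$$

Let $g=Ag_*$. For $A<1$, the choices $g'=0$ and $g'=g_*$ bound $\mathcal O$ from above and from below. By Eq. (9), both bounds tend to 1. For $A>1$, take $g'=A_1g_*$ with $1<A_1<A$ and $\eta\ge\eta_0(A_1)$. The two ground-state energies then differ by $O(1)$, and Eq. (S.24) gives $\mathcal O=O(1/L)$.

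---

**References**

[1] E. C. Stoner, Phil. Mag. **15**, 1018 (1933).

[2] D. Pekker *et al.*, Phys. Rev. Lett. **106**, 050402 (2011); C. Sanner *et al.*, Phys. Rev. Lett. **108**, 240404 (2012).

[3] E. H. Lieb and D. C. Mattis, Phys. Rev. **125**, 164 (1962).

[4] M. D. Girardeau and M. Olshanii, arXiv:cond-mat/0401402; M. D. Girardeau, H. Nguyen, and M. Olshanii, arXiv:cond-mat/0403721.

[5] Y. Jiang, D. V. Kurlov, X.-W. Guan, F. Schreck, and G. V. Shlyapnikov, Phys. Rev. A **94**, 011601(R) (2016); arXiv:1512.01392.

[6] L. Yang, X.-W. Guan, and X. Cui, Phys. Rev. A **93**, 051605(R) (2016); see also H. Hu, L. Pan, and S. Chen, Phys. Rev. A **93**, 033636 (2016).

[7] D. V. Kurlov, S. I. Matveenko, V. Gritsev, and G. V. Shlyapnikov, arXiv:1812.08677.

[8] M. Singh, S. Pilati, and G. Orso, arXiv:2008.04588.

[9] K. K. Das, Phys. Rev. Lett. **90**, 170403 (2003), following the three-dimensional analysis of L. Viverit, C. J. Pethick, and H. Smith, Phys. Rev. A **61**, 053605 (2000).

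[10] W.-B. He, Y. Zhang, and T. Busch, arXiv:2612.06792.

[11] J. Agerskov, R. Reuvers, and J. P. Solovej, arXiv:2509.00536.

[12] T. Cheon and T. Shigehara, Phys. Rev. Lett. **82**, 2536 (1999).

[13] C. K. Lai and C. N. Yang, Phys. Rev. A **3**, 393 (1971); A. Imambekov and E. Demler, Phys. Rev. A **73**, 021602 (2006).

[14] E. H. Lieb and W. Liniger, Phys. Rev. **130**, 1605 (1963).

[15] M. Gaudin, Phys. Rev. A **4**, 386 (1971).

[16] F. J. Dyson, Phys. Rev. **106**, 20 (1957); E. H. Lieb and J. Yngvason, Phys. Rev. Lett. **80**, 2504 (1998).

[17] J. G. Conlon, E. H. Lieb, and H.-T. Yau, Commun. Math. Phys. **116**, 417 (1988).

[18] J. Agerskov, R. Reuvers, and J. P. Solovej, arXiv:2203.17183.

[19] J. F. van Diejen and E. Emsiz, Commun. Math. Phys. **350**, 1017 (2017).
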